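\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\nk}{\nabla_{\kappa}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}

\title{On steady periodic water waves of finite depth\\ with the Coriolis effect}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Euler equations for a homogeneous or stably stratified layer of
water with a free surface and a flat bed, on an $f$-plane away from the Equator.
The classical exact periodic waves in this setting, found by Pollard in 1970,
require infinite depth. We prove that steady periodic waves exist in finite depth.
The problem is reduced to one nonlocal variational equation for the streamlines,
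and a global continuum of waves is shown to bifurcate from every linear mode with
frequency above the inertial frequency. Along it the velocity becomes unbounded,
or the waves approach stagnation or an inertial resonance. Furthermore, we show
that the finite-amplitude periodic waves of the rotating shallow-water equations,
with a discrete set of possible exceptions, are limits of exact steady Euler
waves. This yields waves whose height is an arbitrarily large multiple of the
mean depth.
\end{abstract}

\section{Introduction}

Periodic waves of permanent form are the basic nontrivial solutions of the water
wave problem. When the rotation of the Earth is ignored, their theory is well
developed. Dubreil-Jacotin \cite{DJ} constructed small waves with general
vorticity, Constantin and Strauss \cite{CS} obtained waves of large amplitude by
global bifurcation, and Walsh \cite{Wa} treated stratified water. Much less is
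known when the Coriolis force is retained, although it is essential for tides and
long internal waves.

Let $x$, $y$ and $z$ point east, north and upward. In the $f$-plane approximation,
a flow independent of $y$ with velocity $(u,v,w)$, density $\varrho$ and pressure
$P$ satisfies
\begin{equation}\label{euler}
\begin{cases}
D_tu+\hat f w-fv=-P_x/\varrho,\\
D_tv+fu=0,\\
D_tw-\hat f u=-P_z/\varrho-g,\\
D_t\varrho=0,\qquad u_x+w_z=0,
\end{cases}
\qquad D_t=\partial_t+u\partial_x+w\partial_z,
\end{equation}
in the layer $0<z<d(1+\eta)$, together with
\begin{equation}\label{bc}
w=0\ \text{ on } z=0,\qquad
w=d(\eta_t+u\eta_x),\quad P=P_{\rm atm}\ \text{ on } z=d(1+\eta).
\end{equation}
The constants $f$ and $\hat f$ are twice the vertical and northward components of
the Earth's angular velocity. We allow any $\hat f\in\R$ and consider waves with
speed $c>0$. Changing the sign of $\hat f$ gives westward waves. The choice
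$\hat f=0$ is the traditional approximation, in which all directions of
propagation are equivalent. A wave with wavenumber $k$ is described by the
parameters
\begin{equation}\label{param}
\kappa=kd,\qquad F=\frac{|f|}{ck},\qquad \lambda=\frac{(g-\hat fc)d}{c^2}.
\end{equation}
Here $\kappa^2$ is the usual shallowness parameter.

At the Equator $f=0$. The transverse velocity then decouples and the problem has
the classical structure; see \cite{Co}. The case $f\ne0$ is different. Ursell
\cite{Ur} observed that a steady wave can then carry no mass transport, which
rules out irrotational Stokes waves. Pollard \cite{Po} found an explicit solution
of Gerstner type with this property. It was extended to include currents by
Constantin and Monismith \cite{CM}, and there are internal waves of the same kind
\cite{Mc}. The motion in these solutions depends exponentially on depth and is
incompatible with a flat bed. Over a flat bed, flows with constant vorticity are
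subject to nonexistence theorems \cite{CY,Ma}.

Periodic waves of finite amplitude are known for long-wave models: for the
Ostrovsky equation \cite{Os}, and for the rotating shallow-water equations with
one layer \cite{Sh,ZMP} or two \cite{PZ}. Melinand \cite{Me1,Me2} justified the
Ostrovsky and one-layer models for the Cauchy problem on finite time intervals.
This does not produce waves of permanent form. To our knowledge, the existence of
steady periodic solutions of \eqref{euler}--\eqref{bc} with $f\neq0$ has remained
open, even for small amplitude and constant density.

Our first goal is to settle this question. We use the height function of
Dubreil-Jacotin, whose variational structure without rotation is known from
\cite{CSS,Tu}, and label each streamline by its mean height. The Coriolis force
then contributes a single \emph{linear} term (Theorem \ref{thm-red}), as it does
in the models of \cite{Os,ZMP}. This term is nonlocal and contains two vertical
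derivatives. It is therefore not a compact perturbation, and the maximum principle
arguments of \cite{CS} are not available. We use instead that it is of lower order
in the equation for the slope of the streamlines, which gives compactness. Closed
loops of solutions are excluded by the degree for $S^1$-equivariant gradient maps
of Dancer \cite{Da} and Rybicki \cite{Ry}. The outcome is Theorem
\ref{thm-global}: for any stable stratification and any $f\ne0$, a noncompact
continuum of steady waves bifurcates from every linear mode with $ck>|f|$. No
nonresonance condition between harmonics is needed.

Our second goal is to obtain waves of prescribed large amplitude. Theorem
\ref{thm-shallow} shows that a periodic rotating shallow-water wave $\eta_0$ is
accompanied, for small $\kappa$, by an exact steady wave with
\[
\|\eta-\eta_0\|_{L^\infty}\le C\kappa^2 .
\]
If $\lambda\ge81/256$, this holds for every amplitude below the limiting one. For
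smaller $\lambda$ it holds outside a discrete set of amplitudes. The proof
combines consistency with a stability estimate that is uniform in $\kappa$. This
is the scheme used for evolution problems in \cite{CL}, applied here to a steady
problem whose second variation is indefinite.

The paper is arranged as follows. In Section \ref{sec-red} we derive the equation
for the streamlines. In Section \ref{sec-rsw} we study the periodic waves of its
shallow-water limit. Section \ref{sec-global} contains the global existence
theorem, and Section \ref{sec-just} the justification of the shallow-water waves.

\section{Derivation of the rotation-Dubreil-Jacotin equation}\label{sec-red}

Throughout, $f\ne0$, $\theta=k(x-ct)\in\T=\R/2\pi\mathbb Z$ and $D=\T\times(0,1)$.
The operator $\Pi$ subtracts the mean in $\theta$. On functions of mean zero,
$\partial^{-1}$ is the primitive in $\theta$ with mean zero, and
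$G=-\partial^{-2}$. Thus $0\le G\le1$ on $L^2_0(\T):=\Pi L^2(\T)$.

\begin{definition}
A steady wave with speed $c>0$, wavenumber $k$ and mean depth $d$ is a solution of
\eqref{euler}--\eqref{bc} that is smooth up to the boundary, depends only on
$(\theta,z)$, and satisfies $\int_\T\eta=0$, $\varrho>0$ and $u<c$.
\end{definition}

A steady wave has a stream function, with $z$-derivative $c-u>0$ and
$x$-derivative $w$, which is constant on the bed and on the surface. Its level
curves are graphs. Labelling them by their mean height, we write them as
\[
z=d\big(b+\zeta(\theta,b)\big),\qquad 0\le b\le1,
\]
where
\begin{equation}\label{adm}
\zeta(\cdot,0)=0,\qquad \Pi\zeta=\zeta,\qquad h:=1+\zeta_b>0.
\end{equation}
Then $\eta=\zeta(\cdot,1)$. The density is constant on streamlines, so
$\varrho=\rho(b)$, and $\rho$ is the density profile of the same fluid at rest. We
prescribe
\[
\rho\in C^\infty([0,1]),\qquad \rho>0,\qquad \rho'\le0 .
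\]
Set $\nk=(\partial_b,\kappa\partial_\theta)$ and
\[
W(p,q)=\frac{p^2+q^2}{2(1+p)},\qquad
W_p=\frac12-\frac{1+q^2}{2(1+p)^2},\qquad W_q=\frac q{1+p}.
\]
Unless stated otherwise, $W$ and its derivatives are evaluated at $\nk\zeta$. The
Hessian $W''$ is positive definite for $p>-1$, because $W_{qq}=(1+p)^{-1}$ and
$\det W''=(1+p)^{-4}$. Also $W_{pp}=(1+q^2)(1+p)^{-3}$.

\begin{theorem}\label{thm-red}
A function $\zeta\in C^\infty(\overline D)$ satisfying \eqref{adm} describes the
streamlines of a steady wave with density profile $\rho$ if and only if
\begin{equation}\label{RDJ}
\begin{cases}
(\rho\Sigma)_b+\kappa\rho\,\partial_\theta W_q=\lambda\rho'\zeta&\text{in }D,\\
\Sigma=\lambda\zeta&\text{on }b=1,
\end{cases}
\qquad \Sigma:=\Pi W_p-F^2G\zeta_b .
\end{equation}
The wave is then given by
\begin{equation}\label{fields}
\begin{gathered}
u=\frac{c\zeta_b}{h},\qquad v=\frac fk\,\partial^{-1}\zeta_b,\qquad
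w=-\frac{c\kappa\zeta_\theta}{h},\\
P=P_{\rm atm}+gd\int_b^1\rho+c^2\rho\,(\Sigma-\lambda\zeta),
\end{gathered}
\end{equation}
and every particle returns to its initial position after the time $2\pi/(ck)$.
\end{theorem}

\begin{proof}
Consider a steady wave. Its stream function is a function of $b$, so for some
$j(b)>0$,
\[
U:=(u-c,w)=-\frac jh\,(1,\kappa\zeta_\theta),\qquad
D_t=-\frac{kj}{h}\,\partial_\theta
\]
in the variables $(\theta,b)$. The second equation of \eqref{euler} becomes
$kv_\theta=f(ch/j-1)$. Since $h$ has mean one and $f\ne0$, periodicity of $v$
forces $j=c$. This gives the formulas for $u$ and $w$, and
$kv_\theta=f\zeta_b$.

Next take the component of the first and third equations along
$(1,\kappa\zeta_\theta)$. We have
\[
D_tU\cdot(1,\kappa\zeta_\theta)=kU\cdot U_\theta=-kc^2\partial_\theta W_p,\qquad
w-\kappa\zeta_\theta u=-c\kappa\zeta_\theta,
\]
and hence
\begin{equation}\label{Ptheta}
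P_\theta=\rho\big(c^2\partial_\theta W_p-c^2\lambda\zeta_\theta+fv/k\big).
\end{equation}
The third equation, multiplied by $\rho dh$, reads
\begin{equation}\label{Pb}
P_b=-\rho\big(c^2\kappa\,\partial_\theta W_q+gd+c^2\lambda\zeta_b\big).
\end{equation}
By \eqref{Ptheta}, $v$ has mean zero. Thus $v$ is given by \eqref{fields}, and
$fv/k=-c^2F^2\partial_\theta G\zeta_b$. Now \eqref{Ptheta} says that
$\Pi P=c^2\rho(\Sigma-\lambda\zeta)$. The mean of \eqref{Pb} gives the hydrostatic
part of $P$, and the rest of \eqref{Pb} is the first equation of \eqref{RDJ}. The
condition $P=P_{\rm atm}$ gives the second.

Conversely, let $\zeta$ solve \eqref{RDJ} and define the fields by \eqref{fields}.
Then $cdb$ is a stream function, so incompressibility, the transport of density
and the kinematic conditions hold. The equation for $v$, the identities
\eqref{Ptheta}--\eqref{Pb} and the pressure condition follow by reversing the
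computation.

Finally, along a particle $\dot\theta=-ck/h$. Hence $\theta$ decreases by $2\pi$
in the time $(ck)^{-1}\int_\T h=2\pi/(ck)$, and $x$ and $z$ return to their
initial values. The displacement in $y$ is $(ck)^{-1}\int_\T vh$. It vanishes
because $vh=v+(k/f)vv_\theta$.
\end{proof}

\begin{remark}
The closing of the particle paths is Ursell's observation \cite{Ur}. In contrast
with the case $f=0$, there is no vorticity function left to choose.
\end{remark}

\section{Periodic waves of the rotating shallow-water equations}\label{sec-rsw}

Let $\rho\equiv1$ and formally set $\kappa=0$. Then $\zeta=b\eta_0(\theta)$ solves
\eqref{RDJ} precisely when
\begin{equation}\label{RSW1}
\Pi W_p(\eta_0,0)-F^2G\eta_0=\lambda\eta_0 .
\end{equation}
With $h_0=1+\eta_0$, this is equivalent to
\begin{equation}\label{RSW2}
\big((h_0^{-3}-\lambda)\eta_0'\big)'+F^2\eta_0=0 ,
\end{equation}
the travelling-wave equation of the rotating shallow-water system \cite{Sh,ZMP}.
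Fix $\lambda\in(0,1)$ and let $a_\lambda=\lambda^{-1/3}-1$ be the value of
$\eta_0$ at which \eqref{RSW2} degenerates.

We recall how the solutions are found. On $-1<\eta_0<a_\lambda$ the quantity
$m=\frac12(1-h_0^{-2})-\lambda\eta_0$ is an increasing function of $\eta_0$. In
the variable $\tau=F\theta$, equation \eqref{RSW2} is the oscillator
\begin{equation}\label{osc}
m_{\tau\tau}+\eta_0(m)=0 .
\end{equation}
Put $\Psi=(h_0^{-2}-\lambda)^{1/2}$ and $\sigma=\eta_0\Psi$. Then
$\sigma\,d\sigma=\eta_0\,dm$, so $m_\tau^2+\sigma^2$ is conserved. Moreover
$\sigma$ increases with $\eta_0$ and tends to $-\infty$ as $\eta_0\to-1$.
Consequently, for every $a\in(0,a_\lambda)$, the solution with $\eta_0(0)=a$ and
$m_\tau(0)=0$ is even and periodic. Let $T(a)$ be its minimal period and set
\[
F=F(\lambda,a):=T(a)/2\pi .
\]
We obtain a $2\pi$-periodic solution $\eta_0$ of \eqref{RSW2} with mean zero and
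with $\eta_0'<0$ on $(0,\pi)$. We call it the \emph{shallow-water wave with crest
height $a$}.

The justification of this wave rests on the self-adjoint operators
\[
M_\nu p=\Pi\big((h_0^{-3}-\nu)p\big)-F^2Gp,\qquad \nu\in\{0,\lambda\},
\]
acting on the even functions in $L_0^2(\T)$. Each is a compact perturbation of a
positive definite operator, so it is invertible if it is injective.

\begin{theorem}\label{thm-nondeg}
The operator $M_\lambda$ is invertible for every $a\in(0,a_\lambda)$. The operator
$M_0$ is invertible for all $a$ outside a set $\mathcal E_\lambda$ that has no
accumulation point in $[0,a_\lambda)$. If $\lambda\ge81/256$, then
$\mathcal E_\lambda$ is empty.
\end{theorem}

\begin{proof}
Let $r$ be the value of $\sigma$ at the crest. Since $dm=\Psi\,d\sigma$,
\[
T=\int_0^{2\pi}\Psi(r\sin s)\,ds,
\]
where $\Psi$ is regarded as a function of $\sigma$. From
$\sigma=\Psi\big((\Psi^2+\lambda)^{-1/2}-1\big)$ we get
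\[
\frac{d\sigma}{d\Psi}=\lambda h_0^3-1<0,\qquad
\frac{d^2\sigma}{d\Psi^2}=-3\lambda\Psi h_0^5<0 .
\]
So $\Psi$ is a strictly concave function of $\sigma$, and
$dT/dr=\int_0^{2\pi}\Psi'(r\sin s)\sin s\,ds<0$. Thus $T'(a)<0$. The formula also
shows that $T$ is analytic on $[0,a_\lambda)$, with $T(0)=2\pi\sqrt{1-\lambda}$.

If $M_\lambda p=0$, then $(h_0^{-3}-\lambda)p$ is an even $T$-periodic solution of
the linearization of \eqref{osc}. It is therefore a multiple of $\partial_am$, and
its derivative vanishes at $\tau=T/2$. Differentiating $m_\tau(T(a)/2;a)=0$ gives
\[
\partial_am_\tau(T/2)=-\tfrac12T'(a)\,m_{\tau\tau}(T/2)\ne0 .
\]
Hence $p=0$.

If $M_0p=0$, then $\chi=\partial^{-1}p$ solves
\begin{equation}\label{dir}
(h_0^{-3}\chi')'+F^2\chi=0,\qquad \chi(0)=\chi(\pi)=0 .
\end{equation}
Consider the solution of this differential equation with $\chi(0)=0$ and
$\chi'(0)=1$. Its value at $\pi$ is analytic in $a\in[0,a_\lambda)$. At $a=0$ it
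equals $F^{-1}\sin\pi F$ with $F=\sqrt{1-\lambda}\in(0,1)$, which is not zero. We
take its zero set as $\mathcal E_\lambda$.

Finally, $\phi=\partial^{-1}\eta_0=-F^{-2}(h_0^{-3}-\lambda)\eta_0'$ is positive
on $(0,\pi)$, vanishes at the endpoints, and satisfies
\[
-(h_0^{-3}\phi')'-F^2\phi=-\eta_0'\Big(\lambda-\frac{3\eta_0}{(1+\eta_0)^4}\Big).
\]
The maximum of $3s(1+s)^{-4}$ over $s>-1$ is $81/256$. So for $\lambda\ge81/256$
the right-hand side is nonnegative on $(0,\pi)$ and not identically zero. Pairing
it with the positive first Dirichlet eigenfunction of
$-\partial_\theta h_0^{-3}\partial_\theta$ shows that the first eigenvalue exceeds
$F^2$. Then \eqref{dir} has only the zero solution.
\end{proof}

\section{Global continua of steady waves}\label{sec-global}

In this section $k$, $d$ and $\rho$ are fixed, and $F$ and $\lambda$ are the
functions of $c$ given by \eqref{param}. We work in the Hilbert spaces
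\begin{align*}
E&=\{\chi\in H^1(D):\ \chi(\cdot,0)=0,\ \Pi\chi=\chi\},&
\|\chi\|_E&=\|\nk\chi\|_{L^2(D)},\\
X&=E\cap H^3(D),& \|\chi\|_X&=\|\nk\chi\|_{H^2(D)} .
\end{align*}
Note that $X\subset C^{1,\alpha}(\overline D)$ for $\alpha<1$.

Linearizing \eqref{RDJ} at $\zeta=0$ and inserting $\varphi(b)\cos n\theta$ gives
\begin{equation}\label{SL}
\begin{gathered}
\Big(1-\frac{F^2}{n^2}\Big)(\rho\varphi')'-\kappa^2n^2\rho\varphi=\lambda\rho'\varphi,\\
\varphi(0)=0,\qquad \Big(1-\frac{F^2}{n^2}\Big)\varphi'(1)=\lambda\varphi(1).
\end{gathered}
\end{equation}
Let $\Lambda$ be the set of speeds $c>|f|/k$ for which \eqref{SL} has a nonzero
solution for some integer $n\ge1$.

\begin{definition}
For $c>0$ and $\zeta\in X$ with $\min h>0$, the intrinsic frequency $\Omega>0$ is
defined by
\[
\Omega^2=c^2k^2\min_{0\le b\le1}\ \inf_{0\ne\chi\in\Pi H^1(\T)}
\frac{\int_\T(1+\kappa^2\zeta_\theta^2)h^{-3}\chi_\theta^2\,d\theta}
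{\int_\T\chi^2\,d\theta}.
\]
\end{definition}

For the state of rest $\Omega=ck$. In general, by \eqref{fields},
\begin{equation}\label{Omlow}
\Omega^2\ge\frac{k^2}{c}\min(c-u)^3 .
\end{equation}
We can now state the existence theorem.

\begin{theorem}\label{thm-global}
Let $f\ne0$ and $gk>\hat f|f|$. Then $\Lambda$ is nonempty, has a largest element
$c_1$, and can accumulate only at $|f|/k$. For every $c_*\in\Lambda$ there is a
connected set $\mathcal C\subset\R\times X$ of steady waves $(c,\zeta)$ with
$\Omega>|f|$ that contains $(c_*,0)$ and meets $\{\zeta=0\}$ only in
$\Lambda\times\{0\}$. This set is not compact, and at least one of the following
holds:
\begin{itemize}
\item[(i)] the velocity is unbounded:
$\sup_{\mathcal C}\|(u,w)\|_{L^\infty}=\infty$;
\item[(ii)] the waves approach stagnation: $\inf_{\mathcal C}\min(c-u)=0$;
\item[(iii)] the waves approach inertial resonance:
$\inf_{\mathcal C}\Omega=|f|$.
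\end{itemize}
Moreover, the steady waves with $\zeta\ne0$ near $(c_1,0)$ in $\R\times X$ are
exactly the translates of one smooth curve of waves, even in $\theta$, with
\begin{equation}\label{local}
\zeta=\varepsilon\varphi_1(b)\cos\theta+O(\varepsilon^2),\qquad
c=c_1+O(\varepsilon^2).
\end{equation}
Here $\varphi_1\neq0$ solves \eqref{SL} with $n=1$ and $c=c_1$.
\end{theorem}

\begin{remark}
The condition $gk>\hat f|f|$ holds at all terrestrial wavelengths. By
\eqref{Omlow}, in cases (ii) and (iii) we have
$\inf_{\mathcal C}\min(c-u)^3/c\le f^2/k^2$. We do not determine which alternative
occurs. In particular, (iii) includes the possibility that $c$ tends to $|f|/k$
along waves of small amplitude. Waves of prescribed large amplitude are obtained
in Section \ref{sec-just}.
\end{remark}

\subsection{Variational structure and regularity}

Define the symmetric form
\[
V(\chi,\psi)=\iint_D\rho\,(\chi\psi)_b
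=\rho(1)\int_\T\chi\psi\big|_{b=1}-\iint_D\rho'\chi\psi .
\]
It satisfies $0\le V(\chi,\chi)\le C\|\chi\|_{L^2}\|\chi_b\|_{L^2}$, so it is
compact on $E$. We may also write $V(\chi,\psi)=\iint\rho\,(R\chi_b)\psi_b$, where
\begin{equation}\label{R}
\rho\,R\chi_b=\rho(1)\chi(\theta,1)-\int_b^1\rho'\chi\,db' .
\end{equation}
The operator $R$ is bounded on $H^2(D)$. For $\rho\equiv1$ it is the average in
$b$. Now let
\[
J(c,\zeta)=\iint_D\rho\Big(W(\nk\zeta)-\frac{F^2}2|\partial^{-1}\zeta_b|^2\Big)
-\frac\lambda2V(\zeta,\zeta).
\]
Its derivative in $\zeta$ is
\begin{equation}\label{J1}
J'(c,\zeta)\psi=\iint_D\rho\Big((W_p-F^2G\zeta_b-\lambda R\zeta_b)\psi_b
+\kappa W_q\psi_\theta\Big),\qquad\psi\in E .
\end{equation}
An integration by parts shows that \eqref{RDJ} is the equation $J'=0$.

Let $Y$ be the Banach space of functionals $\ell(\psi)=\iint\rho\,r\cdot\nk\psi$
on $E$ with $r=(r_1,r_2)\in H^2(D)^2$, normed by the infimum of $\|r\|_{H^2}$.
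Since $H^2(D)$ is an algebra, $J'$ is a smooth map from
$\{c>0,\ \zeta\in X,\ \min h>0\}$ to $Y$. The second derivative $J''(c,\zeta)$ is
the form
\begin{equation}\label{B}
B(\chi,\psi)=\iint_D\rho\Big(A\nk\chi\cdot\nk\psi
-(F^2G\chi_b+\lambda R\chi_b)\psi_b\Big)
\end{equation}
with $A=W''(\nk\zeta)$.

Vertical derivatives will be recovered by inverting, on each streamline, the
operator
\[
M(b)p=\Pi\big(A_{11}(\cdot,b)p\big)-F^2Gp\qquad\text{on }L_0^2(\T).
\]
For $A=W''(\nk\zeta)$, the definition of $\Omega$ gives
\begin{equation}\label{Mpos}
(M(b)p,p)\ge\Big(1-\frac{f^2}{\Omega^2}\Big)\int_\T A_{11}p^2 .
\end{equation}
Suppose that $A_{11}$ is bounded above and below by positive constants, and that
$M(b)^{-1}$ is bounded on $L^2_0(\T)$ uniformly in $b$. The equation $Mp=\Gamma$
reads
\begin{equation}\label{Minv}
A_{11}p=\Gamma+F^2Gp+\frac1{2\pi}\int_\T A_{11}p\,d\theta .
\end{equation}
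Since $G$ gains two derivatives in $\theta$, the map $\Gamma\mapsto p$ is bounded
on $L^s(D)$ for $s\ge2$, and on $L^2_bH^j_\theta$ if $A_{11}$ is smooth. It is
also bounded on $C^{m,\alpha}(\overline D)$ if
$A_{11}\in C^{m,\alpha}(\overline D)$. Indeed, $b\mapsto p(\cdot,b)$ is then
$C^{m,\alpha}$ with values in $L^2(\T)$. This controls the last term of
\eqref{Minv} and the pure $b$-derivatives of $Gp$, and the other derivatives
follow from \eqref{Minv} by induction on their order. The same statements hold for
even functions, if $A_{11}$ is even and $M(b)$ is only known to be invertible on
even functions.

\begin{lemma}\label{lem-reg}
{\rm(a)} Let $\zeta\in X$ satisfy $\min h>0$ and $J'(c,\zeta)=0$. Assume that
every $M(b)$ is invertible, or that $\zeta$ is even and every $M(b)$ is invertible
on even functions. Then $\zeta\in C^\infty(\overline D)$.

{\rm(b)} For $\delta>0$, the set $K_\delta$ of solutions of $J'(c,\zeta)=0$ with
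\[
\delta\le c\le\delta^{-1},\qquad\delta\le h\le\delta^{-1},\qquad
|\zeta_\theta|\le\delta^{-1},\qquad\Omega\ge|f|+\delta
\]
is compact in $\R\times X$.
\end{lemma}

\begin{proof}
Let $\xi=\zeta_\theta$. Taking $\psi_\theta$ as test function in \eqref{J1}, we
find
\begin{equation}\label{slope}
\iint\rho\,A\nk\xi\cdot\nk\psi
=\iint\rho\big(\lambda R\xi_b-F^2\partial^{-1}\zeta_b\big)\psi_b
\end{equation}
for all $\psi\in H^1(D)$ vanishing on $b=0$, with no restriction on the mean. This
is a scalar uniformly elliptic equation in divergence form, with a Dirichlet
condition at $b=0$ and a conormal condition at $b=1$. By \eqref{R}, the source
term is as regular as $\nabla\zeta$. In addition, the first equation of
\eqref{RDJ} gives
\begin{equation}\label{normal}
M\zeta_{bb}=\frac{\rho'}\rho(\lambda\zeta-\Sigma)
-\kappa\big(A_{21}\xi_b+\kappa A_{22}\xi_\theta\big)-\kappa\,\Pi(A_{12}\xi_b).
\end{equation}

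Suppose that $\zeta\in C^{m,\alpha}$ with $m\ge1$. The coefficients and the source
in \eqref{slope} are in $C^{m-1,\alpha}$. The Schauder estimates for equations in
divergence form \cite{ADN} give $\xi\in C^{m,\alpha}$. Then \eqref{normal} gives
$\zeta_{bb}\in C^{m-1,\alpha}$, and so $\zeta\in C^{m+1,\alpha}$, with bounds. The
case $m=1$ holds because $\zeta\in X$. This proves (a).

On $K_\delta$ the ellipticity constants and the supremum of the source in
\eqref{slope} are controlled. So is $M(b)^{-1}$, by \eqref{Mpos}. Testing with
$\xi$ bounds $\xi$ in $H^1$. We then reflect $\xi$ oddly across $b=0$ and evenly
across $b=1$ and apply Meyers' estimate \cite{Mey}. It bounds $\nabla\xi$ in $L^s$
for some $s>2$ depending only on $\delta$ and the fixed data. By \eqref{normal},
$\zeta$ is bounded in $W^{2,s}\subset C^{1,1-2/s}$. The preceding iteration now
bounds $K_\delta$ in every $C^m$. Since $K_\delta$ is closed, it is compact.
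\end{proof}

\subsection{Linearized analysis}

The constant in the first lemma is uniform as $\kappa\to0$. This will be needed in
Section \ref{sec-just}.

\begin{lemma}\label{lem-lin}
Let $0<\kappa\le\kappa_0$, and let $B$ be a form \eqref{B} with smooth symmetric
$A$ and $A_{11}\ge\gamma>0$. Assume that $M(b)$ is invertible for every $b$ and
that
\begin{equation}\label{gard}
B(\chi,\chi)\ge\gamma\|\chi\|_E^2-C_0\|\partial^{-1}\chi\|_E^2
\qquad\text{for all }\chi\in E .
\end{equation}
If $\chi\in E$ and $B(\chi,\cdot)=\ell\in Y$, then $\chi\in X$ and
\[
\|\chi\|_X\le C\big(\|\ell\|_Y+\|\chi\|_E\big).
\]
Here $C$ depends only on $\kappa_0,\gamma,C_0,\rho$ and on bounds for $F$,
$\lambda$, $\|A\|_{C^3}$ and $M(b)^{-1}$. If $\chi$ and $A_{11}$ are even in
$\theta$, it suffices that $M(b)$ be invertible on even functions.
\end{lemma}

\begin{proof}
Let $r$ represent $\ell$. The operators $G$ and $R$ commute with translations in
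$\theta$. Applying \eqref{gard} to difference quotients of $\chi$ in $\theta$
therefore gives
\[
\|\chi_\theta\|_E\le C(\|r_\theta\|_{L^2}+\|\chi\|_E).
\]
The function $\chi_\theta$ solves the same equation with $r$ replaced by
$r_\theta-A_\theta\nk\chi$. Repeating the argument bounds
$\|\chi_{\theta\theta}\|_E$.

For the vertical derivatives, set
\[
\Theta=M\chi_b+\Pi(\kappa A_{12}\chi_\theta-r_1)-\lambda R\chi_b .
\]
The equation says that
\[
(\rho\Theta)_b=-\kappa\rho\,\partial_\theta
\big(A_{21}\chi_b+\kappa A_{22}\chi_\theta-r_2\big)
\]
in the sense of distributions. Hence $\Theta_b$ is bounded in $L^2_bH^1_\theta$.
Also $(\rho R\chi_b)_b=\rho'\chi$. Differentiating the definition of $\Theta$ in
$b$, we see that $M\chi_{bb}$ is bounded in $L^2_bH^1_\theta$, and hence so is
$\chi_{bb}$. The equation for $\Theta$ now bounds $\Theta_{bb}$ in $L^2$. A second
differentiation bounds $M\chi_{bbb}$, and hence $\chi_{bbb}$, in $L^2$. All
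derivatives of $\nk\chi$ of order at most two have now been estimated, and no
negative power of $\kappa$ has been used.
\end{proof}

We return to fixed $\kappa$ and introduce the open set
\[
\mathcal O=\{(c,\zeta)\in(0,\infty)\times X:\ \min h>0,\ \Omega>|f|\}.
\]

\begin{lemma}\label{lem-gard}
If $(c,\zeta)\in\mathcal O$ and $\zeta$ is smooth, then there are $\gamma,C_0>0$
such that
\begin{equation}\label{coer}
J''(c,\zeta)(\chi,\chi)\ge\gamma\|\chi\|_E^2-C_0\|\chi\|_{L^2}^2
\qquad\text{for all }\chi\in E .
\end{equation}
In particular, Lemma \ref{lem-lin} applies to $J''(c,\zeta)$.
\end{lemma}

\begin{proof}
The term $\lambda V$ is of lower order, so it suffices to treat the remaining part
$\widetilde B$ of $J''$. Choose smooth even functions with $s_1^2+s_2^2=1$,
$s_1=1$ on $[-1,1]$ and $s_1=0$ outside $[-2,2]$. Let $S_i$ be the Fourier
multiplier $s_i(n/N)$ in $\theta$. It commutes with $G$, and $[S_i,A]$ has norm
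$O(1/N)$ on $L^2$. Thus
\[
\widetilde B(\chi,\chi)=\sum_{i=1}^2\widetilde B(S_i\chi,S_i\chi)
+O(N^{-1})\|\chi\|_E^2 .
\]
On the range of $S_2$ we have $G\le N^{-2}$, and $A$ is positive definite. So
$\widetilde B(S_2\chi,S_2\chi)\ge\gamma_1\|S_2\chi\|_E^2$ for large $N$. For
$S_1\chi$ we use \eqref{Mpos} and
$\|\partial_\theta S_1\chi\|_{L^2}\le2N\|\chi\|_{L^2}$ to get
\[
\widetilde B(S_1\chi,S_1\chi)\ge\gamma_1\|S_1\chi\|_E^2
-C_N\|\chi\|_{L^2}\|\chi\|_E .
\]
Here $\gamma_1>0$ is independent of $N$. Fixing $N$ large proves \eqref{coer}.
Finally, $\|\chi\|_{L^2}\le\kappa^{-1}\|\partial^{-1}\chi\|_E$, so \eqref{gard}
holds.
\end{proof}

For $c>|f|/k$, consider the second variation at rest,
\[
Q_c(\chi)=\iint_D\rho\big(\chi_b^2+\kappa^2\chi_\theta^2
-F^2|\partial^{-1}\chi_b|^2\big)-\lambda V(\chi,\chi).
\]
Since $F<1$, the integral is coercive on $E$. Hence $Q_c$ has a finite Morse index
$\ind Q_c$, and $Q_c$ is degenerate exactly when $c\in\Lambda$.

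\begin{lemma}\label{lem-spec}
Let $gk>\hat f|f|$. The set $\Lambda$ is nonempty, and $\Lambda\cap[c_0,\infty)$
is finite for each $c_0>|f|/k$. At every point of $\Lambda$ the index of $Q_c$
strictly decreases as $c$ increases. At $c_1=\max\Lambda$ the form is nonnegative,
its kernel is spanned by $\varphi_1\cos\theta$ and $\varphi_1\sin\theta$, and
$\partial_cQ_c>0$ on nonzero elements of this kernel.
\end{lemma}

\begin{proof}
If $\chi\ne0$ and $Q_{c'}(\chi)\le0$, then $\lambda(c')>0$. For $c\le c'$ we then
have $g>\hat fc$, and so $\lambda'(c)=d(\hat fc-2g)c^{-3}<0$. As $F^2$ also has a
negative derivative, $\partial_cQ_c(\chi)>0$ for $c\le c'$. It follows that
\[
\ind Q_c\ge\ind Q_{c'}+\dim\ker Q_{c'}\qquad\text{for }|f|/k<c<c' .
\]
This proves the finiteness and the strict decrease.

As $c\to\infty$, both $F$ and $\lambda$ tend to zero, and $Q_c$ becomes positive
definite. As $c\downarrow|f|/k$, $\lambda$ tends to a number $\lambda_0>0$ and
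\begin{equation}\label{limit}
\frac1\pi Q_c(\varphi\cos\theta)\longrightarrow
\int_0^1(\kappa^2\rho+\lambda_0\rho')\varphi^2\,db-\lambda_0\rho(1)\varphi(1)^2 .
\end{equation}
This is negative for $\varphi=b^j$ with $j$ large. The index is constant on
intervals that avoid $\Lambda$. Hence $\Lambda\ne\emptyset$ and $Q_{c_1}\ge0$.

The form $Q_c$ is diagonal in the Fourier modes, and $Q_c(\varphi\cos n\theta)$ is
strictly increasing in $n\ge1$ for $\varphi\neq0$. So only $n=1$ contributes to
the kernel at $c_1$. The solutions of \eqref{SL} with $n=1$ form a one-dimensional
space.
\end{proof}

\begin{remark}
Suppose that $(g-\hat f|f|/k)|\rho'|>f^2d\rho$ at some level. For $\hat f=0$ this
says that the buoyancy frequency exceeds $|f|$ somewhere. Then the limit in
\eqref{limit} is negative on an infinite-dimensional space, and $\Lambda$ is
infinite. Theorem \ref{thm-global} then also provides nonlinear internal
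inertia-gravity waves of infinitely many modes.
\end{remark}

\subsection{Proof of Theorem \ref{thm-global}}

We first recall the equivariant form of the alternative of Rabinowitz \cite{Ra}.
It is known, as is its use to exclude bounded continua; see \cite{Ry,RSS}. We
include the deduction of the local version that we need.

\begin{lemma}\label{lem-deg}
Let $S^1$ act orthogonally, without nonzero fixed vectors, on a Euclidean space
$\mathbb V$ of finite dimension. Let $\mathcal U\subset\R\times\mathbb V$ be open
and invariant, and let $\Phi\in C^2(\mathcal U)$ be invariant. Let $H(c)$ be the
Hessian of $\Phi(c,\cdot)$ at $0$, and assume that the values of $c$ at which it
is singular are isolated. Let $Z\subset\mathcal U$ consist of the points $(c,e)$
with $e\ne0$ and $\nabla_e\Phi=0$, and of the points $(c,0)$ with $H(c)$ singular.
Then every compact component $\mathcal K$ of $Z$ satisfies
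\[
\sum_{(c,0)\in\mathcal K}\big(\ind H(c-)-\ind H(c+)\big)=0 .
\]
\end{lemma}

\begin{proof}
The degree of \cite{Da,Ry} assigns an integer to each finite subgroup
$\mathbb Z_n$, given an equivariant gradient map that does not vanish on the
boundary of a bounded invariant open set. These integers are additive, and they
are invariant under gradient homotopies with varying domain. At a nondegenerate
critical point $0$ they equal, up to a fixed sign convention, half the Morse index
on the isotypic component of weight $n$. Let $\mathcal D$ be their sum. Its value
at such a point is $\frac12\ind H$.

By the implicit function theorem $Z$ is closed in $\mathcal U$, and so it is
locally compact. Therefore $\mathcal K$ lies in a compact, relatively open subset
of $Z$ with no further points of the form $(c,0)$. This subset is invariant because
$S^1$ is connected. A small metric neighbourhood $\mathcal W$ of it is invariant,
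is relatively compact in $\mathcal U$, contains no other points of $Z$, and has
$\partial\mathcal W\cap Z=\emptyset$.

For $(c,0)\notin\mathcal K$, let $n(c)$ be the value of $\mathcal D$ on the slice
of $\mathcal W$ at $c$ with a small ball about $0$ removed. Then $n$ is locally
constant, and it vanishes for large $|c|$. Near a value $c$ with
$(c,0)\in\mathcal K$, the degree of the whole slice is
$n+\frac12\ind H$, and this is constant. Adding the jumps of $n$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-global}]
The statements about $\Lambda$ are in Lemma \ref{lem-spec}. Let
\[
\mathcal S=\{(c,\zeta)\in\mathcal O:\ J'(c,\zeta)=0,\ \zeta\ne0\}
\cup(\Lambda\times\{0\}).
\]
By \eqref{Mpos}, Lemma \ref{lem-reg}(a) and Theorem \ref{thm-red}, its elements
are steady waves. If $(c,0)\in\mathcal O$ and $c\notin\Lambda$, then
$J''(c,0):X\to Y$ is an isomorphism, by the Fredholm alternative in $E$ and Lemma
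\ref{lem-lin}. The implicit function theorem therefore shows that $\mathcal S$ is
closed in $\mathcal O$. Let $\mathcal C$ be the component of $\mathcal S$
containing $(c_*,0)$. It is invariant under translations in $\theta$, which act
isometrically on $E$, $X$ and $Y$.

\smallskip
\emph{Step 1: $\mathcal C$ is not compact.} Assume that it is. We make a
finite-dimensional reduction near $\mathcal C$, in the manner of \cite{AZ}. By
Lemma \ref{lem-gard} and continuity, \eqref{coer} holds with uniform constants on
an $\epsilon$-neighbourhood of $\mathcal C$ in $\R\times X$ contained in
$\mathcal O$. Let
\[
E_N=\operatorname{span}\{b^j\cos n\theta,\ b^j\sin n\theta:\ 1\le j,n\le N\},
\]
and let $\mathcal P_N$ be the orthogonal projection of $E$ onto $E_N$. The union
of the $E_N$ is dense in $E$, and $E$ embeds compactly in $L^2$. So for large $N$,
\begin{equation}\label{high}
J''(c,\zeta)(\chi,\chi)\ge\frac\gamma2\|\chi\|_E^2\qquad\text{for }\chi\in E_N^\perp
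\end{equation}
throughout that neighbourhood.

Also $\mathcal P_N\zeta\to\zeta$ in $E$ uniformly on $\mathcal C$, and the
topologies of $E$ and $X$ agree on the compact set $\mathcal C$. For large $N$,
two points of $\mathcal C$ with the same $(c,\mathcal P_N\zeta)$ are therefore at
distance less than $\epsilon$. Integrating \eqref{high} along the segment between
them shows that they coincide. Fix such an $N$.

Let $Y_N$ be the quotient of $Y$ by the functionals $(e,\cdot)_E$ with $e\in E_N$.
These are exactly the functionals that vanish on $E_N^\perp$. Consider the smooth
equivariant map
\[
\mathcal F(c,\zeta)=\big(c,\ \mathcal P_N\zeta,\ [J'(c,\zeta)]\big)
\in\R\times E_N\times Y_N .
\]
Its derivative at each point of $\mathcal C$ is an isomorphism. Indeed, given
$\ell\in Y$, \eqref{high} and the Lax--Milgram theorem give a unique
$\chi\in E_N^\perp$ with $J''(\chi,\cdot)=\ell$ on $E_N^\perp$. Then
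$J''(\chi,\cdot)\in Y$, and so $\chi\in X$ by Lemma \ref{lem-lin}.

Since $\mathcal F$ is injective on the compact set $\mathcal C$, it is a
diffeomorphism on a smaller metric neighbourhood $\mathcal N$ of $\mathcal C$. On
the open invariant set $\mathcal U=\{(c,e):(c,e,0)\in\mathcal F(\mathcal N)\}$
define
\[
(c,\zeta(c,e))=\mathcal F^{-1}(c,e,0),\qquad\Phi(c,e)=J(c,\zeta(c,e)).
\]
Then $\Phi$ is smooth and invariant, and its critical points in $e$ correspond
exactly to the solutions of $J'=0$ in $\mathcal N$. By equivariance $\zeta(c,0)$
is independent of $\theta$, so it is zero. The Hessian $H(c)$ is the Schur
complement in $Q_c$ of the positive block $Q_c|_{E_N^\perp}$. It therefore has the
same index and nullity as $Q_c$.

Thus the set $Z$ of Lemma \ref{lem-deg} is homeomorphic to
$\mathcal S\cap\mathcal N$, and $\mathcal C$ corresponds to a compact component.
The sum in that lemma contains the term at $c_*$, and all its terms are positive
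by Lemma \ref{lem-spec}. This is a contradiction.

\smallskip
\emph{Step 2: the alternatives.} Suppose that (i), (ii) and (iii) all fail. By
\eqref{fields},
\begin{equation}\label{back}
h=\frac c{c-u},\qquad\zeta_b=\frac u{c-u},\qquad\kappa\zeta_\theta=-\frac w{c-u}.
\end{equation}
Since $\zeta_b$ has mean zero, $u$ vanishes somewhere. So $c\ge\min(c-u)$ is
bounded away from zero on $\mathcal C$.

Suppose that $c\to\infty$ along a sequence in $\mathcal C$. Eventually $\zeta\ne0$,
because $\Lambda$ is bounded. By \eqref{back}, $\nk\zeta\to0$ uniformly, while $F$
and $\lambda$ tend to zero. Then $J''(c,t\zeta)$ is eventually positive definite
for all $t\in[0,1]$. This contradicts
\[
0=J'(c,\zeta)\zeta=\int_0^1J''(c,t\zeta)(\zeta,\zeta)\,dt .
\]
So $c$ is bounded, and \eqref{back} shows that $\mathcal C\subset K_\delta$ for
some $\delta>0$. The set $K_\delta$ is a compact subset of $\mathcal O$, and
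$\mathcal C$ is closed in $\mathcal O$. Hence $\mathcal C$ is compact, contrary to
Step 1.

\smallskip
\emph{Step 3: the local curve.} Repeat the reduction of Step 1 at the single point
$(c_1,0)$, with $E_N$ replaced by $\ker Q_{c_1}$. By Lemma \ref{lem-spec},
$Q_{c_1}$ is coercive on the orthogonal complement of this plane. The reduced
function is invariant under rotations of the plane, so it is determined by the
smooth function
\[
\phi(c,\varepsilon)=\Phi(c,\varepsilon\varphi_1\cos\theta),
\]
which is even in $\varepsilon$. The quotient $\phi_\varepsilon/\varepsilon$ is
smooth and even in $\varepsilon$, and it vanishes at $(c_1,0)$. Its $c$-derivative
there is $\partial_cQ_c(\varphi_1\cos\theta)>0$. Its zeros near $(c_1,0)$
therefore form a smooth even curve $c=c(\varepsilon)$, which gives \eqref{local}.
The reflection $\theta\mapsto-\theta$ preserves $J$ and fixes
$\varphi_1\cos\theta$. By uniqueness in the reduction, these waves are even.
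\end{proof}

\section{Rigorous justification of the shallow-water waves}\label{sec-just}

We now take $\rho\equiv1$ and let $\kappa\to0$ with $F$ and $\lambda$ fixed. Given
$g$, $f$ and $\hat f$, these parameters are realized for small $\kappa$ by
\[
c=\frac{g\kappa F}{\lambda|f|+\hat f\kappa F},\qquad
k=\frac{|f|}{cF},\qquad d=\frac\kappa k .
\]
Recall that the norms of $E$, $X$ and $Y$ depend on $\kappa$. Let $E_{\rm e}$ and
$X_{\rm e}$ be the subspaces of functions even in $\theta$, and let $Y_{\rm e}$
consist of the functionals that can be represented with $r_1$ even and $r_2$ odd.

\begin{theorem}\label{thm-shallow}
Let $\lambda\in(0,1)$ and $a\in(0,a_\lambda)\setminus\mathcal E_\lambda$. Let
$\eta_0$ be the shallow-water wave with crest height $a$, and let
$F=F(\lambda,a)$. There are $\kappa_0,\epsilon_0,C>0$ such that for every
$0<\kappa\le\kappa_0$ there is exactly one steady wave $\zeta\in X_{\rm e}$ with
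parameters $(\kappa,F,\lambda)$ and $\|\zeta-b\eta_0\|_X\le\epsilon_0$. It
satisfies $\|\zeta-b\eta_0\|_X\le C\kappa^2$. In particular,
\[
\|\eta-\eta_0\|_{L^\infty}
+\Big\|\frac uc-\frac{\eta_0}{1+\eta_0}\Big\|_{L^\infty}
+\Big\|\frac vc-\frac f{ck}\partial^{-1}\eta_0\Big\|_{L^\infty}\le C\kappa^2 .
\]
\end{theorem}

\begin{proof}
All constants below are independent of $\kappa$. Put $\zeta_0=b\eta_0$.

\smallskip
\emph{Consistency.} By \eqref{J1} and \eqref{RSW1}, for $\psi\in E$,
\begin{align*}
J'(\zeta_0)\psi
&=\kappa^2\iint\Big(-\frac{b^2\eta_0'^2}{2h_0^2}\,\psi_b
+\frac{b\eta_0'}{h_0}\,\psi_\theta\Big)\\
&=-\frac{\kappa^2}2\iint\Big(\frac{b^2\eta_0'^2}{h_0^2}
+(1-b^2)\Big(\frac{\eta_0'}{h_0}\Big)'\Big)\psi_b .
\end{align*}
Hence
\begin{equation}\label{cons}
\|J'(\zeta_0)\|_Y\le C\kappa^2 .
\end{equation}

\smallskip
\emph{Stability.} Let $B_0$ be the form \eqref{B} with
$A=W''(\eta_0,0)=\operatorname{diag}(h_0^{-3},h_0^{-1})$. We claim that, for small
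$\kappa$,
\begin{equation}\label{stab}
B_0:X_{\rm e}\to Y_{\rm e}\ \text{ is an isomorphism and }\ \|B_0^{-1}\|\le C .
\end{equation}
The operator $R$ is now the orthogonal projection onto functions independent of
$b$, and it commutes with $M_0$ and $M_\lambda$. On $E_{\rm e}$,
\[
B_0(\chi,\psi)=(\mathcal M\chi_b,\psi_b)_{L^2}
+\kappa^2\iint h_0^{-1}\chi_\theta\psi_\theta,\qquad
\mathcal M=M_0(I-R)+M_\lambda R .
\]
By Theorem \ref{thm-nondeg}, $\mathcal M$ is self-adjoint and invertible. It does
not depend on $\kappa$.

Let $\mathcal Q_\nu$ be the spectral projection of $M_\nu$ for the negative
half-line. It has finite rank. Its range consists of smooth functions, because
$M_\nu p=-sp$ with $s>0$ means
$(h_0^{-3}-\nu+s)p=F^2Gp+\text{const}$. The negative spectral projection of
$\mathcal M$ is $\mathcal Q=\mathcal Q_0(I-R)+\mathcal Q_\lambda R$, and therefore
\[
\|\partial_\theta\mathcal Qp\|_{L^2}\le C\|p\|_{L^2}.
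\]
For $\chi\in E_{\rm e}$ take the test function
\[
\psi=\chi-2\int_0^b\mathcal Q\chi_b\,db'\in E_{\rm e}.
\]
Then $\|\psi\|_E\le C\|\chi\|_E$ and
$(\mathcal M\chi_b,\psi_b)=(|\mathcal M|\chi_b,\chi_b)$. Consequently
\[
B_0(\chi,\psi)\ge\gamma\|\chi_b\|_{L^2}^2+\gamma\|\kappa\chi_\theta\|_{L^2}^2
-C\kappa\|\kappa\chi_\theta\|_{L^2}\|\chi_b\|_{L^2}
\ge\frac\gamma2\|\chi\|_E^2
\]
for small $\kappa$. Since $B_0$ is symmetric, it is an isomorphism from
$E_{\rm e}$ onto its dual, with uniformly bounded inverse.

If $\ell\in Y_{\rm e}$, the corresponding solution satisfies
$B_0(\chi,\cdot)=\ell$ on all of $E$, because both sides vanish on odd functions.
Moreover, for every $\chi\in E$,
\[
B_0(\chi,\chi)\ge\iint\big((h_0^{-3}-\lambda)\chi_b^2
+h_0^{-1}\kappa^2\chi_\theta^2\big)-F^2\|\partial^{-1}\chi_b\|_{L^2}^2 .
\]
As $a<a_\lambda$, we have $\min h_0^{-3}>\lambda$. So \eqref{gard} holds uniformly
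in $\kappa$. On even functions $M(b)=M_0$ is invertible. Lemma \ref{lem-lin} now
gives \eqref{stab}.

\smallskip
\emph{Conclusion.} We have $\nk\zeta_0=(\eta_0,0)+O(\kappa)$ in $H^2(D)$, and
$H^2(D)$ is an algebra. For $\|\chi\|_X\le\epsilon_0$ with $\epsilon_0$ small, it
follows that $1+\partial_b(\zeta_0+\chi)$ is bounded away from zero and that
\[
\|J''(\zeta_0+\chi)-B_0\|_{X\to Y}\le C(\kappa+\|\chi\|_X).
\]
By \eqref{cons} and \eqref{stab}, if $\epsilon_0$ and then $\kappa_0$ are small,
the map
\[
\chi\longmapsto\chi-B_0^{-1}J'(\zeta_0+\chi)
\]
is a contraction, with constant $\frac12$, of the closed ball of radius
$\epsilon_0$ in $X_{\rm e}$. Its fixed point satisfies
$\|\chi\|_X\le2\|B_0^{-1}J'(\zeta_0)\|_X\le C\kappa^2$.

The operators $M(b)$ of $\zeta=\zeta_0+\chi$ differ from $M_0$ by $O(\kappa^2)$,
so they are invertible on even functions. By Lemma \ref{lem-reg}(a), $\zeta$ is
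smooth, and by Theorem \ref{thm-red} it is a steady wave. The last estimate of the
theorem follows from \eqref{fields} and $\|\chi_b\|_{L^\infty}\le C\|\chi\|_X$.
\end{proof}

\begin{remark}
Since $a_\lambda=\lambda^{-1/3}-1\to\infty$ as $\lambda\to0$, Theorem
\ref{thm-shallow} gives exact steady waves whose crest elevation is an arbitrarily
large multiple of the mean depth. In the traditional approximation, the condition
$\lambda\ge81/256$, under which no amplitude is excluded, reads
$c\le\frac{16}9\sqrt{gd}$.
\end{remark}

\end{document}
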